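\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathbf M}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Pe}{Per}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Minimal barriers and Bonnesen's inequality in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonnesen's inequality bounds the circumradius of a planar convex set by its
perimeter and area. In higher dimension thin spikes rule out any such bound for
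general sets. We show that the inequality holds in every dimension, for every
Lipschitz domain and with optimal constant, once the circumradius is read as the
best constant in the linear isoperimetric inequality for hypersurfaces lying in
the set. The proof rests on an extension of the isoperimetric inequality to sets
carrying a varifold. For $3\le n\le7$ we deduce a sharp bound on the ratio of area
to boundary measure of all minimal hypersurfaces with boundary in
$\Omega\subset\R^n$, in terms of the volume and total mean curvature of $\Omega$.
\end{abstract}

\maketitle

\section{Introduction}
The mean-convex hull $\Omega^{mc}$ of a compact set $\Omega\subset\R^n$,
introduced by Spadaro \cite{Sp}, is the least set $\Theta\supset\Omega$ which
contains every minimal hypersurface with boundary in $\Theta$. It tells us where
the minimal hypersurfaces with boundary in $\Omega$ lie. In this paper we ask how
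much area they can have.

The boundary may be long and may wind many times, so the meaningful quantity is
the area per unit of boundary measure. For a compact set $K\subset\R^n$ we define
the \textit{isoperimetric radius}
\begin{equation}\label{e.rho}
\rho(K):=(n-1)\,\sup_V\frac{\M(V)}{\|\delta V\|},
\end{equation}
where $V$ ranges over the nonzero $(n-1)$-varifolds supported in $K$, $\M(V)$ is
the mass and $\|\delta V\|$ is the total first variation (see \S~\ref{s.radius}).
Thus every compact immersed hypersurface $\Sigma\subset K$ satisfies
\begin{equation}\label{e.linear}
\cH^{n-1}(\Sigma)\le\frac{\rho(K)}{n-1}
\Big(\cH^{n-2}(\de\Sigma)+\int_\Sigma|H|\Big).
\end{equation}
Here $H$ is the sum of the principal curvatures, and measures are counted with
multiplicity. White \cite{Wh} characterized the ambient spaces in which an
inequality of this form holds; we are concerned with the value of the constant.
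Three observations put the problem in context.
\begin{enumerate}
\item The number $\rho(K)$ is at most the circumradius $R(K)$, with equality for
balls.
\item If $n=2$ and $K$ is convex, then $\rho(K)=R(K)$. In this case $\rho(K)$ is
controlled by Bonnesen's inequality \cite{Bo,Os},
\begin{equation}\label{e.planar}
R\,\Pe(K)\ge|K|+\pi R^2 .
\end{equation}
\item If $n\ge3$, perimeter and volume do not control $R(K)$, as a ball with a
long thin spike shows.
\end{enumerate}

Because of (3), the usual higher dimensional versions of \eqref{e.planar} either
restrict the class of sets, as in Diskant \cite{Di} and Fuglede \cite{Fu}, or
measure the distance from a ball in an integral sense, as in \cite{FuMP,FiMP}.
Our first result shows that \eqref{e.planar} itself survives, if $R$ is read as
$\rho$. We call \textit{Lipschitz domain} the closure of a bounded open set with
Lipschitz boundary, not necessarily connected, and write $\omega_n$ for the volume
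of the closed unit ball $B$.

\begin{theorem}\label{t.bonnesen}
Let $n\ge2$, let $K\subset\R^n$ be a Lipschitz domain and let $\rho=\rho(K)$. Then
\begin{equation}\label{e.bonnesen}
\rho\,\Pe(K)\ge(n-1)\,|K|+\omega_n\,\rho^n .
\end{equation}
Equivalently, if $|K|=\omega_nr^n$,
\begin{equation}\label{e.deficit}
\Pe(K)-n\omega_nr^{n-1}\ge
\omega_n\Big(\rho^{n-1}+(n-1)\frac{r^n}{\rho}-n\,r^{n-1}\Big).
\end{equation}
Equality holds for balls, and the right-hand side of \eqref{e.deficit} cannot be
multiplied by any constant larger than $1$.
\end{theorem}

The right-hand side of \eqref{e.deficit} is positive unless $\rho=r$. Hence in a
nearly isoperimetric set \eqref{e.linear} holds with nearly the constant of the
ball. This is so for all hypersurfaces, including those which pile up their area
in a spike of negligible volume.

The second result answers the question above in terms of $\Omega$ alone. We write
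$H_+=\max\{H,0\}$, with the sign convention $H=n-1$ on $\de B$.

\begin{theorem}\label{t.hull}
Let $3\le n\le7$ and let $\Omega\subset\R^n$ be a compact domain with $C^{1,1}$
boundary. Define $r$ and $r_H$ by
\[
|\Omega|=\omega_nr^n,\qquad
\int_{\de\Omega}H_+=n(n-1)\,\omega_n\,r_H^{\,n-2}.
\]
Then $\rho(\Omega^{mc})\le\rho_+$, where $\rho_+$ is the largest root of
$t^n-n\,r_H^{\,n-1}\,t+(n-1)\,r^n$. In particular, every compact minimal
hypersurface $\Sigma$ with $\de\Sigma\subset\Omega$ satisfies
\begin{equation}\label{e.hull}
\cH^{n-1}(\Sigma)\le\frac{\rho_+}{n-1}\,\cH^{n-2}(\de\Sigma)
\le\frac{n^{1/(n-1)}\,r_H}{n-1}\,\cH^{n-2}(\de\Sigma).
\end{equation}
The first inequality is an equality for the equatorial disk of a ball.
\end{theorem}

The closest earlier result is due to Topping \cite{To}. For connected
$\Omega\subset\R^3$ he used the mean-convex hull to bound the mean width of
$\Omega$, and hence $R(\Omega^{mc})$, by $\int_{\de\Omega}H_+$. For $n\ge4$ no
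bound on $R$ is possible, because long thin tubes have small total mean
curvature. Theorem~\ref{t.hull} shows that the bound on $\rho$ persists.

Both theorems follow from a single inequality. For a convex body $C$ with the
origin in its interior, let $\Pe_C$ and $\|\delta V\|_C$ be the perimeter and the
first variation measured with the support function of $C$. They are the usual
quantities when $C=B$.

\begin{theorem}[Grafting inequality]\label{t.graft}
Let $n\ge2$, let $E\subset\R^n$ be a bounded set of finite perimeter, and let $V$
be an $(n-1)$-varifold supported in the interior of $E$. Then
\begin{equation}\label{e.graft}
\Pe_C(E)+\|\delta V\|_C\ \ge\ n\,|C|^{\frac1n}\,
\big(|E|+\M(V)\big)^{\frac{n-1}n}.
\end{equation}
If $E$ is a Lipschitz domain, it suffices that $V$ be supported in $E$.
\end{theorem}

No rectifiability and no density bound is assumed. This distinguishes
\eqref{e.graft} from the inequalities of Allard \cite{Al} and Michael and Simon
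\cite{MS}, and from their sharp forms due to Brendle \cite{Br} (see also
\cite{BE,Sa,Ts}). Those have a larger constant for a single thin sheet, but the
bound they give on $\M(V)/\|\delta V\|$ grows with the number of distinct sheets.
The bound given by \eqref{e.graft} depends only on the enclosing set.

\subsection{Heuristics of the proof}
Let $V$ be a hypersurface $\Sigma\subset E$ counted with a weight $\ell>0$, which
should be thought of as a length. Cut $E$ along $\Sigma$ and graft in a slab
$\Sigma\times[0,\ell]$. If $\Sigma$ is minimal, the volume increases by $\M(V)$
and the perimeter by $\|\delta V\|$. So \eqref{e.graft} is the isoperimetric
inequality for the grafted body.

In general this body does not embed in $\R^n$, and we work with its stress tensor
instead. This is the sum of a unit pressure in $E$ and of the tension of $V$.
The tension has rank $n-1$, and the pressure supplies the missing direction.
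We apply to the sum the determinant inequality of Serre \cite{Se}, which goes
back to the transport proof of the isoperimetric inequality. Determinant
inequalities were used for varifolds, in a different way, by De Philippis and
Pigati \cite{DP}. The new point is that adding the pressure produces exactly the
quantity $|E|+\M(V)$.

\subsection{Overview}
In \S~\ref{s.radius} we fix the notation and discuss the examples which show
sharpness. Theorems~\ref{t.graft}, \ref{t.bonnesen} and \ref{t.hull} are proved
in \S~\ref{s.graft}, \S~\ref{s.bonnesen} and \S~\ref{s.hull}, respectively.
In \S~\ref{s.bonnesen} we also obtain two sharp inequalities for closed minimal
hypersurfaces of the sphere. Two approximation lemmas are postponed to
Appendix~\ref{a.approx}.

\subsection{What is left open}
A central question on mean-convex sets is whether they all satisfy Minkowski's
inequality $\Pe(\Omega)\le n\omega_nr_H^{\,n-1}$. It was recently settled for
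$n=3$; see Li and Li \cite{LL}, where a circumradius bound is an essential step.
The present paper grew out of an attempt at the case $n\ge4$, and it does not
settle that case. Theorem~\ref{t.hull} replaces the circumradius bound, but only
for nonnegative varifolds. Minkowski's inequality calls for an estimate on the
\textit{difference} between $\de\Omega$ and the boundary of its hull, which we
have not obtained.

\section{Varifolds and the isoperimetric radius}\label{s.radius}
We identify a hyperplane through the origin with the orthogonal projection
$P=I-\nu\otimes\nu$ onto it, and denote by $G$ the set of these projections.
A \textit{varifold} is a finite nonnegative Radon measure $V$ on $\R^n\times G$
with compact support. It is supported in $K$ if its support lies in $K\times G$.
Its mass $\M(V)$ is its total measure, and
\[
\delta V(X):=\int\tr\big(P\,DX(x)\big)\,dV(x,P),\qquad
\|\delta V\|_C:=\sup_X\,\delta V(X),
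\]
where the supremum is over the smooth maps $X:\R^n\to C$. We set
$\|\delta V\|:=\|\delta V\|_B$. A compact immersed hypersurface $\Sigma$ with
outer conormal $\eta$ defines a varifold with
$\delta V(X)=\int_{\de\Sigma}X\cdot\eta-\int_\Sigma X\cdot\vec H$, and this gives
\eqref{e.linear}.

Let $h_C(v):=\max_{y\in C}y\cdot v$. For a bounded set $E$ of finite perimeter we
put $\Pe_C(E):=\int_{\de^*E}h_C(\nu_E)\,d\cH^{n-1}$. By the divergence theorem,
\begin{equation}\label{e.div}
\int_E\dv X\le\Pe_C(E)\qquad\text{for every smooth }X:\R^n\to C.
\end{equation}

\subsection{Elementary bounds}
For any point $p$, the field $X=x-p$ gives $\delta V(X)=(n-1)\M(V)$. Truncating
it outside a neighborhood of $K$, we obtain $\rho(K)\le R(K)$. A flat disk of
radius $R$ has $(n-1)\M(V)=R\,\|\delta V\|$, so equality holds for balls.

Let $n=2$ and let $K$ be convex with circumcenter $0$. Then $0$ is a convex
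combination $\sum\lambda_ix_i$ of points $x_i\in K$ with $|x_i|=R(K)$. The
segments $[0,x_i]$ with weights $\lambda_i$ are balanced at the origin. They form
a varifold with $\M(V)=R(K)$ and $\|\delta V\|=1$, so $\rho(K)=R(K)$.

Finally, let $K$ be a Lipschitz domain, and let $V$ be the product of Lebesgue
measure on $K$ with the invariant probability measure on $G$. Then $\M(V)=|K|$
and $\delta V(X)=\frac{n-1}n\int_K\dv X$. Hence
\begin{equation}\label{e.lower}
\rho(K)\ge\frac{n\,|K|}{\Pe(K)} .
\end{equation}

\subsection{Capsules}\label{ss.capsule}
Let $E=B$, and let $V$ be the disk $B\cap\{x_n=0\}$ with weight $\ell$. The
grafted body is the capsule $C=B+[-\ell/2,\ell/2]\,e_n$, with
$h_C(v)=|v|+\ell|v_n|/2$. We have
\[
\Pe_C(E)=n\omega_n+\ell\omega_{n-1},\quad
\|\delta V\|_C=(n-1)\,\ell\omega_{n-1},\quad
|C|=\omega_n+\ell\omega_{n-1}=|E|+\M(V).
\]
So \eqref{e.graft} is an equality for every $\ell\ge0$.

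\subsection{Lenses}\label{ss.lens}
For small $s>0$ let $K_s:=(B+se_n)\cap(B-se_n)$. This set contains a disk of
radius $\sqrt{1-s^2}$ and lies in the ball of the same radius. Therefore
$\rho(K_s)=\sqrt{1-s^2}$. With $u:=2s\,\omega_{n-1}/\omega_n$,
\begin{align*}
|K_s|&=\omega_n-2\omega_{n-1}\int_0^s(1-t^2)^{\frac{n-1}2}dt
=\omega_n(1-u)+O(u^3),\\
\Pe(K_s)&=n\omega_n-2(n-1)\omega_{n-1}\int_0^s(1-t^2)^{\frac{n-3}2}dt
=\omega_n\big(n-(n-1)u\big)+O(u^3).
\end{align*}
It follows that
\[
r^{n-1}=1-\tfrac{n-1}n\,u-\tfrac{n-1}{2n^2}\,u^2+O(u^3),\qquad
\rho-r=\tfrac un+O(u^2).
\]
The right-hand side of \eqref{e.deficit} equals
$\frac{n(n-1)}2\omega_n(\rho-r)^2+O(u^3)$. Thus both sides of \eqref{e.deficit}
are equal to $\frac{n-1}{2n}\,\omega_nu^2+O(u^3)$, and their ratio tends to $1$
as $s\to0$.

\subsection{The hull is needed}
A thin tubular neighborhood $\Omega$ of a round unit $(n-2)$-sphere has
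arbitrarily small volume and perimeter, yet it contains the boundary of a unit
disk. So in Theorem~\ref{t.hull} the total mean curvature cannot be replaced by
$\Pe(\Omega)$.

\section{The grafting inequality}\label{s.graft}

\subsection{Positive tensors}
We start with Serre's inequality \cite{Se}. We need it for a general convex body
$C$, so we recall the proof.

\begin{lemma}\label{l.serre}
Let $A$ be a smooth, compactly supported field of positive semidefinite symmetric
matrices on $\R^n$, and let $g:=(\det A)^{1/(n-1)}$. Then there is a measurable
map $X:\R^n\to C$ such that
\[
-\int\dv A\cdot X\ \ge\ n\,|C|^{\frac1n}\Big(\int g\Big)^{\frac{n-1}n}.
\]
\end{lemma}

\begin{proof}
If $g\equiv0$, take $X=0$. Otherwise define $\lambda>0$ by $\lambda^n\int g=|C|$.
By the theorems of Brenier \cite{Bre} and McCann \cite{Mc}, there is a convex
function $\ph:\R^n\to\R$ whose gradient $X=\nabla\ph$ takes values in $C$ and
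transports $\lambda^ng\,dx$ to Lebesgue measure on $C$, and whose Alexandrov
Hessian $S$ satisfies $\det S=\lambda^ng$ almost everywhere on $\{g>0\}$. On that
set the arithmetic-geometric mean inequality gives
\[
\tr(AS)\ge n\,(\det A\,\det S)^{\frac1n}=n\lambda g .
\]
On $\{g=0\}$ we have $\tr(AS)\ge0=n\lambda g$. The distributional Hessian of
$\ph$ is the sum of $S\,dx$ and of a positive semidefinite singular measure.
Since $A\ge0$,
\[
-\int\dv A\cdot X\ge\int\tr(AS)\ge n\lambda\int g ,
\]
which is the claim.
\end{proof}

The next lemma is the only place where the dimension of the varifold matters.

\begin{lemma}\label{l.det}
Let $\mu$ be a nonnegative measure on $G$ of total mass $w<\infty$, and let
$T=\int_GP\,d\mu(P)$. Then $\det(I+T)\ge(1+w)^{n-1}$.
\end{lemma}

\begin{proof}
Since $P=I-\nu\otimes\nu$, we have $T=wI-N$ with $N\ge0$ and $\tr N=w$. Let
$a_1,\dots,a_n\in[0,1]$ be the eigenvalues of $N/(1+w)$. Then
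\[
\det(I+T)=(1+w)^n\prod_i(1-a_i)\ge(1+w)^n\Big(1-\sum_ia_i\Big)=(1+w)^{n-1}.
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t.graft}}
Suppose first that $V$ is supported in the interior of $E$. Let $\psi\ge0$ be an
even mollifier supported in the ball of radius $\eps$, and set
\[
f:=\chi_E*\psi,\qquad w(x):=\int\psi(x-y)\,dV(y,P),\qquad
T(x):=\int\psi(x-y)\,P\,dV(y,P).
\]
The tensor $A:=fI+T$ is smooth, compactly supported and positive semidefinite.

If $\eps$ is small, then $f=1$ wherever $w>0$. At such points
Lemma~\ref{l.det} gives $(\det A)^{1/(n-1)}\ge1+w$. At the other points $A=fI$.
In both cases $(\det A)^{1/(n-1)}\ge f^{n/(n-1)}+w$, and therefore
\begin{equation}\label{e.volume}
\int(\det A)^{\frac1{n-1}}\ge\int f^{\frac n{n-1}}+\M(V).
\end{equation}

Let $X$ be given by Lemma~\ref{l.serre}. Since $C$ is convex, $X*\psi$ is a
smooth map with values in $C$. By Fubini's theorem and \eqref{e.div},
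\begin{equation}\label{e.force}
-\int\dv A\cdot X=\int_E\dv(X*\psi)+\delta V(X*\psi)\le\Pe_C(E)+\|\delta V\|_C .
\end{equation}
Combining Lemma~\ref{l.serre}, \eqref{e.volume} and \eqref{e.force}, we get
\[
\Pe_C(E)+\|\delta V\|_C\ge
n\,|C|^{\frac1n}\Big(\int f^{\frac n{n-1}}+\M(V)\Big)^{\frac{n-1}n}.
\]
As $\eps\to0$, $f\to\chi_E$ in $L^{n/(n-1)}$, and \eqref{e.graft} follows.

If $E$ is a Lipschitz domain and $V$ is supported in $E$, we apply
\eqref{e.graft} to the sets $E_t$ of Lemma~\ref{l.outer} and let $t\to0$.
\qed

\section{Bonnesen inequalities}\label{s.bonnesen}

\subsection{The isoperimetric radius}
Multiplying $V$ by a positive constant does not change the ratio in
\eqref{e.rho}, but it does change \eqref{e.graft}. The best choice of the
constant gives the following.

\begin{proposition}\label{p.bonnesen}
Let $E$ be a bounded set of finite perimeter with $|E|\ge\omega_nr^n$, where
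$r>0$, and let $K$ be a compact subset of the interior of $E$. Then
\begin{equation}\label{e.range}
t\,\Pe(E)\ge(n-1)\,\omega_nr^n+\omega_nt^n
\qquad\text{for }\ r\le t\le\max\{r,\rho(K)\}.
\end{equation}
The same holds if $E=K$ is a Lipschitz domain.
\end{proposition}

\begin{proof}
Let $t\ge r$. If $\omega_nt^n\le|E|$, the isoperimetric inequality gives
$t\Pe(E)\ge n\omega_nt^n$, which implies \eqref{e.range}. This covers $t=r$.

By continuity, it remains to consider $t<\rho(K)$ with $\omega_nt^n>|E|$. By
\eqref{e.rho} there is a nonzero varifold $V$ supported in $K$ with
$t\,\|\delta V\|\le(n-1)\M(V)$. We normalize it so that
$\M(V)=\omega_nt^n-|E|$. Theorem~\ref{t.graft} with $C=B$ then gives
\[
\Pe(E)+\frac{n-1}t\,\big(\omega_nt^n-|E|\big)\ge n\omega_nt^{n-1},
\]
that is, $t\Pe(E)\ge(n-1)|E|+\omega_nt^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.bonnesen}]
Let $|K|=\omega_nr^n$ and $q(t):=\omega_nt^n-t\Pe(K)+(n-1)|K|$. We have to show
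that $q(\rho)\le0$. If $\rho\ge r$, this is Proposition~\ref{p.bonnesen}.

If $\rho<r$, set $t_0:=n|K|/\Pe(K)$. By \eqref{e.lower}, $t_0\le\rho<r$. Thus
$q(t_0)=\omega_nt_0^n-|K|\le0$. Moreover $q(r)\le0$ by the isoperimetric
inequality. Since $q$ is convex on $(0,\infty)$, we conclude that $q(\rho)\le0$.

Balls give equality, and the optimality of the constant was shown in
\S~\ref{ss.lens}.
\end{proof}

\subsection{Minimal hypersurfaces of the sphere}
So far $C$ was the ball and $E$ was arbitrary. Exchanging their roles gives a
Bonnesen form of Urysohn's inequality $|C|\le\omega_n(\fint h_C)^n$.

\begin{corollary}\label{c.sphere}
Let $n\ge3$ and let $\Gamma\subset\Sp^{n-1}$ be a closed immersed minimal
hypersurface.
\begin{itemize}
\item[(i)] Let $C$ be a convex body, $a:=\fint_\Gamma h_C$ and
$b:=\fint_{\Sp^{n-1}}h_C$. If $a\le b$, then
\[
|C|\le\omega_n\,a^{n-1}\big(nb-(n-1)a\big).
\]
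\item[(ii)] Every smooth function $u$ on $\Sp^{n-1}$ with $\int_\Gamma u=0$
satisfies
\[
\int_{\Sp^{n-1}}|\nabla u|^2\ge(n-1)\int_{\Sp^{n-1}}u^2 .
\]
\end{itemize}
\end{corollary}

\begin{proof}
The cone over $\Gamma$, intersected with $B$, is a varifold of mass
$\cH^{n-2}(\Gamma)/(n-1)$ and first variation
$X\mapsto\int_\Gamma X\cdot x$. Constant fields give $\int_\Gamma x=0$. Hence $a$
and $b$ do not change when $C$ is translated, and we may assume that $0$ is an
interior point of $C$. In particular $a>0$.

Let $s:=n(b-a)/a\ge0$, and let $V$ be the multiple of the cone with mass
$s\,\omega_n$. Then $\|\delta V\|_C\le(n-1)s\,\omega_na$ and
$\Pe_C(B)=n\omega_nb$. Since $nb+(n-1)sa=na(1+s)$, Theorem~\ref{t.graft} with
$E=B$ yields
\[
n\omega_n\,a\,(1+s)\ge n\,|C|^{\frac1n}\big(\omega_n(1+s)\big)^{\frac{n-1}n}.
\]
Thus $|C|\le\omega_na^n(1+s)$, which is (i).

For (ii) we may assume that $\int_{\Sp^{n-1}}u\ge0$. For small $\eps>0$, the
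function $1+\eps u$ is the support function of a convex body $C_\eps$, for which
$a=1\le b$. By (i), $|C_\eps|\le\omega_n+\eps\int_{\Sp^{n-1}}u$. On the other
hand, the classical expansion of the volume reads
\[
|C_\eps|=\omega_n+\eps\int_{\Sp^{n-1}}u
+\frac{\eps^2}2\int_{\Sp^{n-1}}\big((n-1)u^2-|\nabla u|^2\big)+O(\eps^3).
\]
Comparing the terms of order $\eps^2$ proves (ii).
\end{proof}

Equality holds in (i) for an equator and the capsules of \S~\ref{ss.capsule},
and in (ii) for linear functions. When $\Gamma$ is embedded and $u$ vanishes
identically on $\Gamma$, (ii) is Reilly's estimate \cite{Re} for the first
Dirichlet eigenvalue. Here only the average of $u$ has to vanish.

\section{Least barrier}\label{s.hull}
In this section we prove Theorem~\ref{t.hull}. We use two published results.

\begin{theorem}[Spadaro \cite{Sp}]\label{t.spadaro}
Let $n\le7$ and let $\Omega\subset\R^n$ be a compact domain with $C^{1,1}$
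boundary. Then $\Omega^{mc}$ is a compact mean-convex domain with $C^{1,1}$
boundary, and $\de\Omega^{mc}\setminus\Omega$ is minimal.
\end{theorem}

The second extends an inequality of Huisken for outward minimizing sets.

\begin{theorem}[Agostiniani, Fogagnolo \& Mazzieri \cite{AFM}]\label{t.afm}
Let $n\ge3$ and let $D\subset\R^n$ be a bounded open set with smooth boundary.
Its strictly outward minimizing hull $D^*$, a bounded set of finite perimeter
containing $D$, satisfies
\[
\Big(\frac{\Pe(D^*)}{n\omega_n}\Big)^{\frac{n-2}{n-1}}
\le\frac1{n(n-1)\omega_n}\int_{\de D}|H| .
\]
\end{theorem}

\subsubsection*{Step 1}
Set $\Theta:=\Omega^{mc}$. As Topping \cite{To} observed for $n=3$, passing to
the hull does not increase the integral of $H_+$. Indeed, by
Theorem~\ref{t.spadaro} the mean curvature of $\de\Theta$ is nonnegative and
vanishes outside $\de\Theta\cap\Omega=\de\Theta\cap\de\Omega$. On this set the two
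boundaries have the same outer normal. Being $C^{1,1}$, they also have the same
mean curvature almost everywhere on it. Hence
\begin{equation}\label{e.total}
\int_{\de\Theta}|H|\le\int_{\de\Omega}H_+=n(n-1)\,\omega_n\,r_H^{\,n-2}.
\end{equation}

\subsubsection*{Step 2}
Fix $\sigma>r_H$. By \eqref{e.total} and Lemma~\ref{l.smooth}, there is a smooth
bounded open set $D\supset\Theta$ with
$\int_{\de D}|H|\le n(n-1)\omega_n\sigma^{n-2}$. Let $E:=D^*$. Then $\Theta$ lies
in the interior of $E$ and $|E|\ge|\Omega|=\omega_nr^n$. By Theorem~\ref{t.afm},
$\Pe(E)\le n\omega_n\sigma^{n-1}$.

\subsubsection*{Step 3}
We apply Proposition~\ref{p.bonnesen} with $K=\Theta$ and
$t=\max\{r,\rho(\Theta)\}$, and let $\sigma\downarrow r_H$. This gives
\[
t^n-n\,r_H^{\,n-1}\,t+(n-1)\,r^n\le0 .
\]
So the polynomial has a root in $[t,\infty)$, and $\rho(\Theta)\le t\le\rho_+$.
Dropping the constant term shows that $\rho_+^{\,n-1}\le n\,r_H^{\,n-1}$.

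A compact minimal hypersurface with boundary in $\Omega$ lies in $\Theta$, so
\eqref{e.hull} follows from \eqref{e.linear}. If $\Omega$ is a ball, then
$r=r_H=\rho_+$, and the equatorial disk gives equality.
\qed

\appendix
\section{Approximation from outside}\label{a.approx}

\begin{lemma}\label{l.outer}
Let $E$ be a Lipschitz domain. There are bounded sets $E_t$ of finite perimeter,
containing $E$ in their interior, such that $|E_t|\to|E|$ and
$\Pe_C(E_t)\to\Pe_C(E)$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
At each $x\in\de E$, the directions with respect to which $E$ is locally the
subgraph of a Lipschitz function form a nonempty open convex cone. Each of them
is admissible also at the nearby points of $\de E$. A partition of unity
therefore gives a smooth, compactly supported field $Z$ with $Z(x)$ in this cone
for all $x\in\de E$. Let $\Phi_t$ be its flow. For small $t>0$, $\Phi_{-t}$ maps
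$E$ into its interior, so $E$ lies in the interior of $E_t:=\Phi_t(E)$. Since
$\Phi_t$ tends to the identity in $C^1$, the convergence follows from the area
formula.
\end{proof}

\begin{lemma}\label{l.smooth}
Let $\Theta$ be a compact domain with $C^{1,1}$ boundary and let $\kappa>0$.
There is a smooth bounded open set $D\supset\Theta$ with
$\int_{\de D}|H|\le\int_{\de\Theta}|H|+\kappa$.
\end{lemma}

\begin{proof}
The function $d:=\dist(\cdot,\Theta)$ is $C^{1,1}$ on $\{0<d<\eps_0\}$ for some
$\eps_0>0$. There $D^2d\,\nabla d=0$ and $\Delta d(y+t\nu(y))=H(y)+O(t)$ almost
everywhere, with $y\in\de\Theta$. Hence, for small $\eps$,
\[
\frac1\eps\int_{\{\eps<d<2\eps\}}|\Delta d|<\int_{\de\Theta}|H|+\kappa .
\]
Fix such an $\eps$, and let $d_j$ be mollifications of $d$. They converge to $d$
uniformly on $\R^n$, and in $C^1\cap W^{2,1}$ near $\{\eps\le d\le2\eps\}$. For
large $j$, the level sets $\{d_j=t\}$ with $\eps<t<2\eps$ are smooth. Their mean
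curvature $H_j$ and normal $\nu_j$ satisfy
\[
|\nabla d_j|\,H_j=\Delta d_j-D^2d_j(\nu_j,\nu_j)\longrightarrow\Delta d
\quad\text{in }L^1\text{ near }\{\eps\le d\le2\eps\}.
\]
By the coarea formula, for large $j$ there is $t\in(\eps,2\eps)$ such that
$\int_{\{d_j=t\}}|H_j|\le\int_{\de\Theta}|H|+\kappa$. We take $D:=\{d_j<t\}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFM} V.~Agostiniani, M.~Fogagnolo and L.~Mazzieri, Minkowski inequalities via nonlinear potential theory, \emph{Arch. Ration. Mech. Anal.} 244 (2022), 51--85.
\bibitem{Al} W.~K.~Allard, On the first variation of a varifold, \emph{Ann. of Math.} 95 (1972), 417--491.
\bibitem{Bo} T.~Bonnesen, \emph{Les probl\`emes des isop\'erim\`etres et des is\'epiphanes}, Gauthier-Villars, 1929.
\bibitem{Br} S.~Brendle, The isoperimetric inequality for a minimal submanifold in Euclidean space, \emph{J. Amer. Math. Soc.} 34 (2021), 595--603.
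\bibitem{BE} S.~Brendle and M.~Eichmair, Proof of the Michael--Simon--Sobolev inequality using optimal transport, arXiv:2205.10284.
\bibitem{Bre} Y.~Brenier, Polar factorization and monotone rearrangement of vector-valued functions, \emph{Comm. Pure Appl. Math.} 44 (1991), 375--417.
\bibitem{DP} G.~De Philippis and A.~Pigati, Michael--Simon inequality for anisotropic energies close to the area via multilinear Kakeya-type bounds, preprint, 2024.
\bibitem{Di} V.~I.~Diskant, A generalization of Bonnesen's inequalities, \emph{Soviet Math. Dokl.} 14 (1973), 1728--1731.
\bibitem{FiMP} A.~Figalli, F.~Maggi and A.~Pratelli, A mass transportation approach to quantitative isoperimetric inequalities, \emph{Invent. Math.} 182 (2010), 167--211.
\bibitem{Fu} B.~Fuglede, Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$, \emph{Trans. Amer. Math. Soc.} 314 (1989), 619--638.
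\bibitem{FuMP} N.~Fusco, F.~Maggi and A.~Pratelli, The sharp quantitative isoperimetric inequality, \emph{Ann. of Math.} 168 (2008), 941--980.
\bibitem{LL} J.~Li and X.~Li, Minkowski inequality for surfaces, arXiv:2612.06212.
\bibitem{Mc} R.~J.~McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997), 153--179.
\bibitem{MS} J.~H.~Michael and L.~M.~Simon, Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$, \emph{Comm. Pure Appl. Math.} 26 (1973), 361--379.
\bibitem{Os} R.~Osserman, Bonnesen-style isoperimetric inequalities, \emph{Amer. Math. Monthly} 86 (1979), 1--29.
\bibitem{Re} R.~C.~Reilly, Applications of the Hessian operator in a Riemannian manifold, \emph{Indiana Univ. Math. J.} 26 (1977), 459--472.
\bibitem{Sa} M.~Santilli, The optimal isoperimetric inequality for varifolds, arXiv:2609.24716.
\bibitem{Se} D.~Serre, Divergence-free positive symmetric tensors and fluid dynamics, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 1209--1234.
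\bibitem{Sp} E.~Spadaro, Mean-convex sets and minimal barriers, \emph{Matematiche (Catania)} 75 (2020), 353--375; arXiv:1112.4288.
\bibitem{To} P.~M.~Topping, Sharp diameter estimates via integral geometry, arXiv:2610.34367.
\bibitem{Ts} R.~Tsiamis, The sharp isoperimetric inequality for varifolds in codimension two, arXiv:2609.22447.
\bibitem{Wh} B.~White, Which ambient spaces admit isoperimetric inequalities for submanifolds?, \emph{J. Differential Geom.} 83 (2009), 213--228.
\end{thebibliography}

\end{document}
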